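\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{emconjecture}{Edholm--Mathew conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Dstar}{\mathbb D^{*}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[Sums of squares and rational Hartogs triangles]
{Sums of Squares and Bergman Kernel Zeros on Rational Hartogs Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
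Let $Q_{m,n}$ be the Edholm--Mathew polynomial of the Hartogs triangle
with exponent $m/n>1$. Deng and Fu used Fej\'er kernels to show that
$e^{-i(m-n)\theta}Q_{m,n}(e^{i\theta})$ is positive and at least
$m\sin^2(\theta/2)$. We give a short proof that uses no Fourier analysis.
A direct count writes this function as the sum of the squared moduli of
$m$ explicit polynomials, and consecutive polynomials differ by a monomial
times $\zeta-1$. The bound follows from the parallelogram law, which also
determines when equality holds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Bergman kernel $K_\Omega$ of a bounded domain $\Omega\subset\C^d$
is the reproducing kernel for the square-integrable holomorphic functions
on $\Omega$. One calls $\Omega$ a \emph{Lu Qi-Keng domain} if $K_\Omega$
vanishes nowhere on $\Omega\times\Omega$. Boas \cite{Boas} surveys the
problem of recognizing such domains.

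This paper concerns the kernels $K_\gamma$ of the generalized Hartogs
triangles
\[
 H_\gamma=\{(z_1,z_2)\in\C^2:|z_1|^\gamma<|z_2|<1\},\qquad\gamma>0.
\]
By the work of Edholm \cite{Edholm} and of Edholm and McNeal
\cite{EdholmMcNeal}, $K_\gamma$ is zero-free when $1/\gamma$ is an
integer and has zeros when $\gamma\ge2$. To reach rational exponents
between $1$ and $2$, Edholm and Mathew \cite{EdholmMathew} started from
the following formula of Almughrabi \cite[Proposition~2]{Almughrabi},
which builds on \cite{CKMM}. If $m>n$ are coprime positive integers,
$s=z_1\overline{w_1}$ and $t=z_2\overline{w_2}$, then
\begin{equation}\label{eq:kernel}
 K_{m/n}(z,w)=\frac{P_{m,n}(s,t)}{m\pi^2(1-t)^2(t^n-s^m)^2},
\end{equation}
with the polynomial $P_{m,n}$ written out in \eqref{eq:P}. They restricted
the numerator to the line $s=t$ and defined
\begin{equation}\label{eq:Q}
 Q_{m,n}(\zeta)=\zeta^{1-2n}P_{m,n}(\zeta,\zeta).
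\end{equation}
Let $\D$ be the open unit disc and $\Dstar=\D\setminus\{0\}$. Each root
of $Q_{m,n}$ in $\Dstar$ gives a zero of the kernel. Edholm and Mathew
proved the next statement for $m-n\le2$ and proposed it in general
\cite[Theorem~1.7 and Conjecture~4.20]{EdholmMathew}.

\begin{emconjecture}
For coprime positive integers $m>n$, no root of $Q_{m,n}$ has modulus
one, and exactly $m-n$ roots, counted with multiplicity, lie in $\Dstar$.
\end{emconjecture}

Deng and Fu settled the conjecture by means of the following theorem.
Our purpose is to give a simpler proof of it.

\begin{theorem}[{Deng--Fu \cite[Theorem~1.1]{DengFu}}]\label{thm:main}
Suppose that $m>n$ are coprime positive integers, and let $k=m-n$.
For all $\theta\in\R$, the number $e^{-ik\theta}Q_{m,n}(e^{i\theta})$
is real and strictly positive, and
\begin{equation}\label{eq:bound}
 e^{-ik\theta}Q_{m,n}(e^{i\theta})\ge m\sin^2(\theta/2).
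\end{equation}
Furthermore, $Q_{m,n}(1)=m^3$.
\end{theorem}

From it they deduced the solution of the Lu Qi-Keng problem for rational
exponents.

\begin{corollary}[{Deng--Fu \cite[Corollary~1.2]{DengFu}}]\label{cor:class}
For coprime positive integers $m$ and $n$, the kernel $K_{m/n}$ is
zero-free exactly when $m=1$.
\end{corollary}

Fu \cite{Fu} has since extended the classification to all real exponents
by studying sections near the vertex of $H_\gamma$. That method does not
address the values of $Q_{m,n}$ on the unit circle, and the proof in
\cite{DengFu} is the only earlier proof of Theorem~\ref{thm:main} that we
know. It uses roots of unity to separate a congruence, obtaining an average
of products of two Fej\'er kernels. One family of factors is summed by a
second use of orthogonality, the other is bounded through the closed form
of the Fej\'er kernel, and the value at $\theta=0$ is found from the zeros
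of that kernel.

We replace these steps by one identity, proved by counting terms:
\[
 \zeta^{-k}Q_{m,n}(\zeta)=\sum_{r=0}^{m-1}|f_r(\zeta)|^2
 \quad(|\zeta|=1),\qquad
 f_r(\zeta)=\sum_{x=0}^{m-1}\zeta^{\lfloor(kx+r)/m\rfloor}.
\]
Strict positivity can be read off from it. Raising $r$ by one raises exactly
one exponent by one, so $f_0$ and $f_1$ agree on the circle only at
$\zeta=1$, where both equal $m$. They therefore have no common zero on the
circle. Using all consecutive pairs gives \eqref{eq:bound}, and also
identifies the cases of equality, which are not treated in \cite{DengFu}.

From \cite{DengFu} we keep the centering of the summation indices and the
interpretation of a triangular weight as a count of pairs with a given
difference. Sums with floor-function exponents are classical: the $f_r$
are one-variable, shifted versions of the Dedekind--Carlitz polynomials,
for which see \cite{BHM,BeckKohl}. Our proof of Theorem~\ref{thm:main}
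quotes no result from these papers and starts from the definition of
$Q_{m,n}$.

The identity is proved in Section~\ref{sec:squares}. The theorem, the
conjecture and the cases of equality follow in Section~\ref{sec:proof}.
For completeness, Section~\ref{sec:class} gives the deduction of
Corollary~\ref{cor:class}.

\section{The kernel numerator and a sum of squares}\label{sec:squares}

In this section and the next, $m>n$ are coprime positive integers,
$k=m-n$, and $I=\{0,1,\dots,m-1\}$. The numerator in \eqref{eq:kernel} is
\begin{equation}\label{eq:P}
 P_{m,n}(s,t)=\sum_{a=0}^{2m-2}\sum_{b=0}^{2n}
 D_m(a)D_m(mb+na+m+n-1-2mn)\,s^at^b,
\end{equation}
where $D_m(v)=\max\{m-|v-m+1|,0\}$. This weight measures the overlap of
$I$ with a translate:
\begin{equation}\label{eq:overlap}
 D_m(m-1+c)=\max\{m-|c|,0\}=\#\{u\in I:u-c\in I\}\qquad(c\in\Z).
\end{equation}
Substituting $a=m-1+A$ and $b=n+B$ turns the definition \eqref{eq:Q} into
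\begin{equation}\label{eq:centered}
 \zeta^{-k}Q_{m,n}(\zeta)=\sum_{|A|\le m-1}\ \sum_{|B|\le n}
 D_m(m-1+A)\,D_m(m-1+nA+mB)\,\zeta^{A+B}.
\end{equation}
For $r\in\Z$, put
\begin{equation}\label{eq:f}
 f_r(\zeta)=\sum_{x\in I}\zeta^{\lfloor(kx+r)/m\rfloor}.
\end{equation}

\begin{lemma}\label{lem:squares}
If $|\zeta|=1$, then
\begin{equation}\label{eq:squares}
 \zeta^{-k}Q_{m,n}(\zeta)=\sum_{r\in I}|f_r(\zeta)|^2.
\end{equation}
\end{lemma}

\begin{proof}
The right side equals
\[
 \sum_{x,y,r\in I}
 \zeta^{\lfloor(kx+r)/m\rfloor-\lfloor(ky+r)/m\rfloor}.
\]
For fixed $x$ and $y$, replace the index $r$ by the remainder $u$ of $ky+r$
modulo $m$, which also runs once through $I$. The exponent becomes
\[
 \left\lfloor\frac{u+k(x-y)}m\right\rfloor=A+B,
 \qquad\text{where}\quad A=x-y,\quad
 B=\left\lfloor\frac{u-nA}m\right\rfloor.
\]
Here $|A|\le m-1$, and $|B|\le n$ because $-mn<u-nA<m(n+1)$.
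A given pair $(A,B)$ arises from those $x,u\in I$ for which
\[
 y=x-A\in I\qquad\text{and}\qquad u-(nA+mB)\in I.
\]
By \eqref{eq:overlap}, there are $D_m(m-1+A)$ choices of $x$ and
$D_m(m-1+nA+mB)$ choices of $u$. The sum is therefore \eqref{eq:centered}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\zeta=e^{i\theta}$ and abbreviate $f_r(\zeta)$ to $f_r$. In passing
from $f_{r-1}$ to $f_r$, the exponent indexed by $x$ increases by one if
$m$ divides $kx+r$, and is unchanged otherwise. As $\gcd(k,m)=1$, the first
case occurs for exactly one $x\in I$. Thus $f_r-f_{r-1}$ is a power of
$\zeta$ times $\zeta-1$, and the parallelogram law gives
\begin{equation}\label{eq:step}
 4\sin^2(\theta/2)=|\zeta-1|^2=|f_r-f_{r-1}|^2\le2|f_r|^2+2|f_{r-1}|^2.
\end{equation}
Add these inequalities for $r=1,\dots,m$. Since $f_m=\zeta f_0$, we get
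\[
 m\sin^2(\theta/2)\le\sum_{r\in I}|f_r|^2
 =e^{-ik\theta}Q_{m,n}(e^{i\theta})
\]
by Lemma~\ref{lem:squares}. This is \eqref{eq:bound}, and it gives strict
positivity for $\zeta\ne1$. At $\zeta=1$ every $f_r$ equals $m$, so
$Q_{m,n}(1)=m^3>0$.
\end{proof}

\begin{proof}[Proof of the Edholm--Mathew conjecture]
Laurent polynomials that agree on the unit circle are equal, so
Lemma~\ref{lem:squares} gives
\[
 Q_{m,n}(\zeta)=\sum_{r\in I}f_r(\zeta)\cdot\zeta^kf_r(1/\zeta).
\]
For $r\in I$, the polynomial $f_r$ has nonnegative coefficients, a positive
constant term, and degree $k+\lfloor(r-k)/m\rfloor\le k$, with equality
for $r=k$. Hence $Q_{m,n}$ is a polynomial and $Q_{m,n}(0)>0$.
By Theorem~\ref{thm:main}, $Q_{m,n}(e^{i\theta})$ is a positive multiple
of $e^{ik\theta}$. As $\theta$ runs over $[0,2\pi]$, it therefore avoids
the origin and winds around it $k$ times. The argument principle gives
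exactly $k$ roots in $\D$, and none of them is $0$.
\end{proof}

The proof of the theorem also shows when its bound is attained.

\begin{proposition}\label{prop:equality}
Equality holds in \eqref{eq:bound} if and only if $e^{i\theta}=-1$ and
$k$ is even.
\end{proposition}

\begin{proof}
Again write $f_r=f_r(\zeta)$ with $\zeta=e^{i\theta}$. The two sides of
\eqref{eq:step} differ by $|f_r+f_{r-1}|^2$, so equality in
\eqref{eq:bound} is equivalent to
\begin{equation}\label{eq:alternate}
 f_r=-f_{r-1}\qquad(1\le r\le m).
\end{equation}
From \eqref{eq:f} we have, for all $r\in\Z$,
\begin{equation}\label{eq:shifts}
 f_{r+m}=\zeta f_r,\qquad
 f_{r+k}-f_r=\zeta^{\lfloor r/m\rfloor}(\zeta^k-1),
\end{equation}
the second identity by telescoping.

Assume \eqref{eq:alternate}. Then $\zeta\ne1$, since $f_r(1)=m$, and
$2|f_0|=|\zeta-1|\ne0$. Now $\zeta f_0=f_m=(-1)^mf_0$ forces $\zeta=-1$.
If $k$ were odd, the second identity in \eqref{eq:shifts} with $r=0,1$
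would give $f_0=f_1=1$, contrary to \eqref{eq:alternate}.

Conversely, let $\zeta=-1$ and let $k$ be even. Then \eqref{eq:shifts}
reads $f_{r+m}=-f_r$ and $f_{r+k}=f_r$. Choose integers $\alpha,\beta$
with $\alpha m+\beta k=1$. Necessarily $\alpha$ is odd, so
$f_{r+1}=(-1)^\alpha f_r=-f_r$ for all $r$.
\end{proof}

For example, if $(m,n)=(3,1)$, then $f_0,f_1,f_2$ are $2+\zeta$,
$1+2\zeta$ and $1+\zeta+\zeta^2$. This gives
$Q_{3,1}(\zeta)=1+6\zeta+13\zeta^2+6\zeta^3+\zeta^4$, with
$Q_{3,1}(1)=27$ and $Q_{3,1}(-1)=3$.

\begin{remark}
The representation used by Deng and Fu can be recovered from ours.
If $\xi^m=\zeta\ne0$, then replacing $r$ by the remainder $u$ of $kx+r$
modulo $m$ shows that
\[
 \sum_{r\in I}\xi^{-r}f_r(\zeta)
 =\Bigl(\sum_{x\in I}\xi^{kx}\Bigr)\Bigl(\sum_{u\in I}\xi^{-u}\Bigr).
\]
For $|\zeta|=1$, Parseval's identity over the $m$ choices of $\xi$
converts \eqref{eq:squares} into the average of products of Fej\'er
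kernels in \cite[Lemma~3.1]{DengFu}. The argument above shows that
this transform is not needed for any part of the theorem.
\end{remark}

\section{Proof of Corollary~\ref{cor:class}}\label{sec:class}

This deduction follows \cite[Section~4]{DengFu}. We use the standard rule
\[
 K_U(z,w)=\det\Phi'(z)\,K_V(\Phi(z),\Phi(w))\,\overline{\det\Phi'(w)}
\]
for a biholomorphism $\Phi:U\to V$, by which $K_U$ has a zero exactly when
$K_V$ does. For $h\in\Z$, the map $\Phi_h(z_1,z_2)=(z_1z_2^{-h},z_2)$ is
an automorphism of $\{z_2\ne0\}$ with inverse $\Phi_{-h}$; compare
\cite[Theorem~2.19]{EdholmMathew}.

\begin{proof}[Proof of Corollary~\ref{cor:class}]
If $m=1$, then $\Phi_n$ maps $H_{1/n}$ onto $\D\times\Dstar$.
Square-integrable holomorphic functions on this product extend to the
bidisc, so its kernel is
$\pi^{-2}(1-z_1\overline{w_1})^{-2}(1-z_2\overline{w_2})^{-2}$.
Hence $K_{1/n}$ has no zeros.

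If $m\ge2$, write $n=hm+n'$ with $0<n'<m$, which coprimality allows.
Then $\gcd(m,n')=1$ and $\Phi_h$ maps $H_{m/n}$ onto $H_{m/n'}$, so we
may assume that $m>n$. By Section~\ref{sec:proof}, $Q_{m,n}$ has a root
$\zeta_0\in\Dstar$. Choose $\eta$ with $\eta^2=\zeta_0$. The points
$z=(\eta,\eta)$ and $w=(\overline\eta,\overline\eta)$ belong to $H_{m/n}$
and give $s=t=\zeta_0$. For this pair, the numerator in \eqref{eq:kernel}
is $\zeta_0^{2n-1}Q_{m,n}(\zeta_0)=0$, while the denominator is
$m\pi^2(1-\zeta_0)^2\zeta_0^{2n}(1-\zeta_0^{m-n})^2\ne0$.
Thus $K_{m/n}(z,w)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Almughrabi}
R. Almughrabi,
\emph{Bergman kernels of two dimensional monomial polyhedra},
Complex Anal. Oper. Theory \textbf{17} (2023); arXiv:2303.14268.

\bibitem{BHM}
M. Beck, C. Haase, and A. R. Matthews,
\emph{Dedekind--Carlitz polynomials as lattice-point enumerators in
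rational polyhedra},
Math. Ann. \textbf{341} (2008), 945--961; arXiv:0710.1323.

\bibitem{BeckKohl}
M. Beck and F. Kohl,
\emph{Rademacher--Carlitz polynomials},
Acta Arith. \textbf{163} (2014), 379--393; arXiv:1310.0380.

\bibitem{Boas}
H. P. Boas,
\emph{Lu Qi-Keng's problem},
J. Korean Math. Soc. \textbf{37} (2000), 253--267.

\bibitem{CKMM}
D. Chakrabarti, A. Konkel, M. Mainkar, and E. Miller,
\emph{Bergman kernels of elementary Reinhardt domains},
Pacific J. Math. \textbf{306} (2020), 67--93.

\bibitem{DengFu}
G. T. Deng and Q. Fu,
\emph{Bergman kernel zeros on rational Hartogs triangles},
preprint (2026), arXiv:2611.07480.

\bibitem{Edholm}
L. D. Edholm,
\emph{Bergman theory of certain generalized Hartogs triangles},
Pacific J. Math. \textbf{284} (2016), 327--342.

\bibitem{EdholmMathew}
L. D. Edholm and V. T. Mathew,
\emph{Arithmetic properties and zeros of the Bergman kernel on a class of
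quotient domains},
Math. Z. \textbf{313} (2026); arXiv:2505.20489.

\bibitem{EdholmMcNeal}
L. D. Edholm and J. D. McNeal,
\emph{Bergman subspaces and subkernels: degenerate $L^p$ mapping and
zeroes},
J. Geom. Anal. \textbf{27} (2017), 2658--2683.

\bibitem{Fu}
Q. Fu,
\emph{Bergman kernel zeros on generalized Hartogs triangles},
preprint (2026), arXiv:2611.15406.

\end{thebibliography}

\end{document}
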